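\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sub}{\subseteq}
\newcommand{\set}[2]{\{#1\mid #2\}}

\begin{document}
\title{Congruence-simple semirings of positive real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a commutative congruence-simple semiring. It has been known since 2001 that $S$ either belongs to one of a few explicit families or embeds into the positive reals. The last case has remained unclassified. We classify it up to root closure.

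Namely, the elements of the field $S-S$ whose large powers lie in $S$ form again a congruence-simple semiring, and we determine all semirings that arise in this way. They are defined by inequalities of two kinds. The first kind compares an absolute value with a geometric mean of real embeddings. The second kind involves derivations of order at most two and has the shape of the L\'evy--Khintchine formula. In particular, we list the maximal congruence-simple subsemirings of positive elements in every subfield of $\R$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the case that was left open in the classification of commutative congruence-simple semirings. We reduce it to a question about valuations on parasemifields, and then determine all the valuations that can occur.

A \emph{semiring} will be a non-empty set with an addition and a multiplication, both associative and commutative, that satisfy the distributive law. No neutral elements are required. A semiring is a \emph{parasemifield} if it is a multiplicative group, and it is \emph{congruence-simple} if it has exactly two congruences. (Further notions are collected in Section \ref{prelim}.)

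El Bashir, Hurt, Jan\v{c}a\v{r}\'{\i}k and Kepka \cite{BHJK} proved that a congruence-simple semiring is a two-element semiring, a field, a zero-multiplication ring of prime order, an abelian group with an adjoined absorbing element, a suitable subsemiring of the max-plus reals, or a subsemiring of the positive reals $\R^+$. All these families are explicit except the last one, for which they gave only a criterion (Proposition \ref{criterion}).

Much of the subsequent work concerns finitely generated semirings. Kala and Korbel\'a\v{r} \cite{KK2} showed that a parasemifield that is finitely generated as a semiring is additively idempotent. Korbel\'a\v{r} \cite{K} extended this by proving that additively almost-divisible factors of certain monoid semirings are torsion. The congruence-simple subsemirings of $\R^+$ lie outside the scope of these results. Their differences form a field containing $\Q$, so none of them is finitely generated. The following problem from \cite{BHJK,KK1} has therefore remained.

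\begin{problem}\label{problem}
Describe the congruence-simple subsemirings of $\R^+$.
\end{problem}

The closest earlier work is \cite{KK1}, where a large family of congruence-simple subsemirings of $\Q^+$ was constructed and the maximal ones were determined. They have the form $\set{a\in\Q^+}{|a|_p^s<a}$ for a prime $p$ and $s>0$. We know of no corresponding result for other fields.

We solve Problem \ref{problem} up to root closure, for all fields. Let $S\sub\R^+$ be congruence-simple and let $K=S-S$. The \emph{root closure} of $S$ is
$$\sqrt S=\set{a\in K}{a^n\in S\text{ for all sufficiently large }n}.$$
We show that $\sqrt S$ is congruence-simple and is defined by strict inequalities from an explicit list. Conversely, every compact system of these inequalities that has a solution smaller than $1$ at the relevant real embeddings defines a congruence-simple semiring. We also decide when two systems define the same one (Theorem \ref{main}).

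The inequalities of the first kind are
$$|a|_v<\exp\int\log\varphi(a)\,d\mu(\varphi),$$
where $v$ is an absolute value on $K$ and $\mu$ is a probability measure on real embeddings of $K$. The second kind is needed for transcendental fields. For example, if we write the elements of $\Q(\pi)$ as $f(\pi)$ with $f$ a rational function, then each of the conditions
$$f'(\pi)>0,\qquad (\log f)'(\pi)+\log f(\pi)>0,\qquad (\log f)''(\pi)>0$$
defines a maximal congruence-simple proper subsemiring of $\Q(\pi)^+$. It turns out that derivatives of order three or more never occur.

As consequences we obtain the maximal congruence-simple subsemirings of every real field (Corollary \ref{maximal}) and all root-closed ones in $\Q^+$ (Corollary \ref{rationals}). We also see that the weak divisibility studied in \cite{K} is equivalent to divisibility for the root-closed ones (Corollary \ref{divisible}). We do not classify the different semirings that share one root closure (see Remark \ref{fibre}).

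Our methods are those of convexity and spectral theory. Section \ref{krull} gives an analogue of Krull's description of the integral closure by valuations. It is modelled on the theorem of Choquet and Deny \cite{CD} on cones of functions closed under maxima, and it is close in spirit to the asymptotic comparison theorems of Strassen \cite{St} and Fritz \cite{F1,F2}. First-order derivations appear already in \cite{F2}. Section \ref{ostrowski}, which is the main part, gives an analogue of Ostrowski's theorem. It uses Berkovich's spectral radius formula, Jensen measures as in the theory of uniform algebras, and Bernstein's probabilistic treatment of binomial expansions. Its last step adapts the classical derivation of the L\'evy--Khintchine formula from a positivity condition (cf.\ \cite{Co}).

\section{Preliminaries}\label{prelim}

We write $\N$ for the positive integers. An \emph{absolute value} on a field is a multiplicative function $|\cdot|_v$ that vanishes only at $0$ and satisfies the triangle inequality. By Ostrowski's theorem it is either non-archimedean (possibly trivial) or equal to $|\psi(\cdot)|^s$ for a complex embedding $\psi$ and $0<s\le1$. All measures are positive inner regular Radon measures.

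The following criterion comes from \cite{BHJK}. We include a short proof.

\begin{proposition}\label{criterion}
A subsemiring $S$ of $\R^+$ is congruence-simple if and only if
\begin{enumerate}
\item[(S1)] for all $a,b\in S$ there is $n\in\N$ with $na-b\in S$;
\item[(S2)] $S-S$ is a field;
\item[(S3)] for all $a,b\in S$ there is $c\in S$ with $a-bc\in S$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be congruence-simple. The relation ``$na-b,\,nb-a\in S$ for some $n$'' is a congruence identifying $a$ with $2a$, which gives (S1). For $0\ne x\in S-S$, the congruence ``$a-b\in x(S-S)$'' is not the identity. Hence $x(S-S)=S-S$, which gives (S2). Collapsing the infinite set $bS+S$ to a point is a congruence, which gives (S3).

Conversely, let $\sim$ be a congruence other than the identity. The differences of congruent elements form a non-zero ideal of the field $S-S$. So for every $t\in S$ there is $y$ with $y\sim y+t$, and (S1) yields $nt\sim(n+1)t$ for some $n$. Let $e$ be any additive idempotent of $S/{\sim}$. By (S1), the class of $nt$ is a summand of $e$, so $e$ absorbs the class of $t$. Thus $S/{\sim}$ has exactly one additive idempotent, and it absorbs both operations. By (S3) it is the only element.
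\end{proof}

We will use three standard results.

\begin{theorem}\label{tools}
\begin{enumerate}
\item[(i)] \textup{(Kadison--Dubois, \cite[Theorem 5.4.4]{M})} Let $P$ be a subsemiring of a field $K$ with $\Q^+\sub P$ and $0\notin P$. Assume that for each $x\in K$ some $n\in\N$ satisfies $n-x\in P$. Then the embeddings $K\to\R$ that are positive on $P$ form a non-empty set $X$, compact under pointwise convergence, and $P=\set{x\in K}{\varphi(x)>0\text{ for all }\varphi\in X}$.
\item[(ii)] \textup{(Hahn--Banach, cf.\ \cite[Chapter 4]{G})} Let $E$ be an abelian group, $P$ a submonoid and $H$ a subgroup with $E=H+P$. Let $f:H\to\R$ be a homomorphism that is non-negative on $H\cap P$, and let $x\in E$. Then $f$ extends to a homomorphism on $E$ that is non-negative on $P$ and whose value at $x$ is
$\inf\set{f(h)/n}{h\in H,\ n\in\N,\ h-nx\in P}$.
\item[(iii)] \textup{(\cite[Theorem 1.3.1]{B})} Let $N$ be a submultiplicative norm on a field $K$ with $N(1)=1$. Then $\lim_n N(x^n)^{1/n}$ is the maximum of $|x|_v$ over the absolute values $|\cdot|_v\le N$.
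\end{enumerate}
\end{theorem}

Let $K$ be a field and let $X$ be a non-empty compact set of embeddings $K\to\R$. We regard elements of $K$ as continuous functions on $X$ and put
$$\|x\|=\max_{\varphi\in X}|\varphi(x)|,\qquad \Gamma=\set{a\in K}{\varphi(a)>0\text{ for all }\varphi\in X}.$$
Then $\Gamma$ is a parasemifield. By the Stone--Weierstrass theorem, $K$ is dense in $C(X)$. The same theorem for $X\cup\{\varphi\}$ shows that every embedding $\varphi$ positive on $\Gamma$ belongs to $X$.

A map $\lambda:\Gamma\to\R$ will be called
\begin{itemize}
\item a \emph{character} if $\lambda(ab)=\lambda(a)+\lambda(b)$ for all $a,b\in\Gamma$;
\item a \emph{valuation} if, moreover, $\lambda(a+b)\ge\min\{\lambda(a),\lambda(b)\}$;
\item a \emph{conical valuation} if, moreover, the semiring $V=\set{a\in\Gamma}{\lambda(a)\ge0}$ satisfies $V-V=K$.
\end{itemize}
Sets of characters carry the topology of pointwise convergence. Notice that $\N\sub V$ for every valuation.

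\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] Let $\lambda\neq0$ and $\lambda'$ be characters such that $\lambda(a)>0$ implies $\lambda'(a)\ge0$. Then $\lambda'=\theta\lambda$ for some $\theta\ge0$.
\item[(ii)] Let $\lambda$ be a valuation and let $g,c\in V$ with $\|g\|,\|c\|<1$. Then $\lambda(1-gc^m)\ge\min\{\lambda(1-g),\lambda(1-c)\}$ for all $m\ge0$.
\item[(iii)] Let $\lambda$ be a valuation, $y\in V$, and $M\ge2$ an integer with $\|My\|<1$. Then $\lambda(1-y)\ge\min\{0,\lambda(1-My)/M\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Fix $e$ with $\lambda(e)>0$. For integers $m,n$, the inequality $m\lambda(e)+n\lambda(a)>0$ implies $m\lambda'(e)+n\lambda'(a)\ge0$. Letting $m/n$ tend to $-\lambda(a)/\lambda(e)$, with both signs of $n$, we get $\lambda'(a)=\lambda(a)\lambda'(e)/\lambda(e)$.

(ii) We have $1-gc^m=(1-g)+(1-c)g\sum_{i<m}c^i$.

(iii) We have
$$(1-y)^M=(1-My)+y^2\sum_{j=0}^{M-2}(M-1-j)(1-y)^j.$$
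If $\lambda(1-y)<0$, the value of the last summand exceeds $M\lambda(1-y)$. Hence $M\lambda(1-y)\ge\lambda(1-My)$.
\end{proof}

\section{Root closures of congruence-simple semirings are cut out by valuations}\label{krull}

In this section $S$ is a congruence-simple subsemiring of $\R^+$. We put $K=S-S$ and denote by $X$ the set of embeddings $K\to\R$ that are positive on $S$.

\begin{lemma}\label{unit}
\begin{enumerate}
\item[(i)] The set $X$ is compact and $\Gamma=SS^{-1}$.
\item[(ii)] There is $c\in S$ with $\|c\|<1$.
\item[(iii)] For all $a\in S$ and $\gamma\in\Gamma$ we have $a^n\gamma\in S$ for all large $n$. In particular, $S=\Gamma$ if $1\in S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The parasemifield $SS^{-1}$ contains $\Q^+$ and $S$. If $x=a-b$ with $a,b\in S$, then $n-x=(na-a^2)/a+b$ lies in $SS^{-1}$ for large $n$, by (S1). Now apply Theorem \ref{tools}(i).

(ii) By (S3) we have $a-ac\in S$ for some $a,c\in S$. So $1-c\in\Gamma$.

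(iii) It suffices to show that $a^n\in bS$ for a given $b\in S$ and all large $n$. By (S3), $a=bc+d$ with $c,d\in S$. By (S2), $d=b(s-t)$ with $s,t\in S$. For large $n$ we have $nc-t\in S$, and so $d+nbc\in bS$. Therefore
$$a^n=d^{n-1}(d+nbc)+\sum_{k\ge2}\binom nk(bc)^kd^{n-k}\in bS.\qedhere$$
\end{proof}

Fix $u\in S$. Let $\Lambda(S)$ be the convex set of characters that are non-negative on $S$ and take the value $1$ at $u$. Let $\Sigma(S)$ be the set of valuations in $\Lambda(S)$.

By Lemma \ref{unit}(iii), for each $\gamma\in\Gamma$ there is $n$ such that $|\lambda(\gamma)|\le n\lambda(u)$ for all characters $\lambda$ non-negative on $S$. Hence $\Lambda(S)$ and $\Sigma(S)$ are compact, and such a character is zero if it vanishes at $u$. As $u$ was arbitrary, the members of $\Lambda(S)$ are strictly positive on $S$. By (S2), the members of $\Sigma(S)$ are conical.

\begin{lemma}\label{extreme}
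Every extreme point $\lambda$ of $\Lambda(S)$ is a valuation.
\end{lemma}
\begin{proof}
It is enough to show that $\lambda(a)\ge0$ implies $\lambda(1+a)\ge0$. Put $S^1=S\cup\{1\}$. We apply Theorem \ref{tools}(ii) to the group $\Gamma\times\Gamma$, the monoid $S^1\times S^1$, the diagonal subgroup with the homomorphism $(h,h)\mapsto\lambda(h)$, and the element $(1,a^{-1})$. We obtain characters $\lambda_1,\lambda_2$, non-negative on $S$, such that $\lambda=\lambda_1+\lambda_2$ and
$$-\lambda_2(a)=\inf\set{\lambda(h)/n}{n\in\N,\ h\in S^1,\ ha^n\in S^1}.$$
Since $\lambda$ is extreme, $\lambda_2$ is a non-negative multiple of $\lambda$. So the infimum is at most $0$.

Given $\varepsilon>0$, choose $h,n$ as above with $\lambda(h)<\varepsilon n$. Choose $g\in S$ with $ga^r\in S$ for $0\le r<n$. Division of $k$ by $n$ shows that $gh^ma^k\in S$ whenever $0\le k\le nm$. Hence $gh^m(1+a)^{nm}\in S$, and
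$$\lambda(g)+m\lambda(h)+nm\lambda(1+a)\ge0\quad\text{for all }m\in\N.$$
It follows that $\lambda(1+a)\ge-\varepsilon$.
\end{proof}

\begin{theorem}\label{closure}
We have $\sqrt S=\set{a\in\Gamma}{\lambda(a)>0\text{ for all }\lambda\in\Sigma(S)}$.
\end{theorem}
\begin{proof}
If $a\in\sqrt S$, then $a=a^{n+1}/a^n\in\Gamma$, and every $\lambda\in\Sigma(S)$ is positive at $a^n$. This gives one inclusion. If $1\in S$, then $S=\Gamma$ and the other inclusion is clear.

So let $1\notin S$, and let $a$ belong to the right-hand side. A continuous affine function on $\Lambda(S)$ attains its minimum at an extreme point. By Lemma \ref{extreme}, all members of $\Lambda(S)$ are therefore positive at $a$. The homomorphism $u^k\mapsto k$ is non-negative on the powers of $u$ lying in $S^1$. Theorem \ref{tools}(ii), applied to it and to $a^{-1}$, gives $\lambda\in\Lambda(S)$ with
$$-\lambda(a)=\inf\set{k/n}{n\in\N,\ u^ka^n\in S^1}.$$
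Thus $u^ka^n\in S^1$ for some $k<0$, and so $a^n\in S$. By Lemma \ref{unit}(iii), $(a^n)^ma^r\in S$ for $0\le r<n$ and all large $m$. Hence $a\in\sqrt S$.
\end{proof}

\section{Conical valuations are elementary}\label{ostrowski}

In this section $K$ is any field and $X$ is a non-empty compact set of its real embeddings. Each $\varphi\in X$ extends to the real algebra $A=K\otimes_\Q\R$, so that elements of $A$ also define functions on $X$. Once a point $\varphi_0\in X$ is chosen, we write $\m$ for its kernel in $A$ and put
$$\xi_a=\varphi_0(a)^{-1}a-1\in\m\qquad(a\in\Gamma),$$
where $\varphi_0(a)^{-1}$ is a real scalar. The element $1+\xi_a$ is invertible in $A$, with inverse $1+\xi_{1/a}$.

\begin{definition}\label{elementary}
A map $\lambda:\Gamma\to\R$ is \emph{elementary} if it is of one of the following two kinds.

\emph{First kind.} For some $\theta>0$, some probability measure $\mu$ on $X$ and some absolute value $v$ on $K$,
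$$\lambda(a)=\theta\Big(\int\log a\,d\mu-\log|a|_v\Big).$$

\emph{Second kind.} For some $\varphi_0\in X$ and $\kappa\ge0$,
$$\lambda(a)=\kappa\log\varphi_0(a)+W(\xi_a),\qquad W(\xi)=L(\xi)-\tfrac12G(\xi,\xi)-\int\big(\xi-\log(1+\xi)\big)\,d\nu,$$
where
\begin{itemize}
\item $\nu$ is a measure on $X\setminus\{\varphi_0\}$ for which all $\xi\in\m$ are square-integrable;
\item $G$ is a positive semidefinite symmetric bilinear form on $\m$ with $G(\m^2,\m)=0$;
\item $L:\m\to\R$ is linear and $L(\xi\eta)=G(\xi,\eta)+\int\xi\eta\,d\nu$ for all $\xi,\eta\in\m$.
\end{itemize}
\end{definition}

The last integral in $W$ converges, because $0\le t-\log(1+t)\le t^2/(1+t)$ for $t>-1$.

\begin{lemma}\label{are-valuations}
Every elementary map $\lambda$ is a conical valuation, and
$\liminf_{n\to\infty}\lambda(n+x)\ge0$ for every $x\in K$.
\end{lemma}
\begin{proof}
Let $\lambda$ be of the first kind, with $\theta=1$. The geometric mean $M(a)=\exp\int\log a\,d\mu$ is multiplicative. It is also superadditive, since Jensen's inequality gives $M\big(\frac a{a+b}\big)+M\big(\frac b{a+b}\big)\le1$. As $|\cdot|_v$ is subadditive, $\lambda$ is a valuation. Moreover, $\lambda(n+x)\ge\log(n-\|x\|)-\log(n+|x|_v)\to0$.

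Let $\lambda$ be of the second kind. We have $\xi_{ab}=\xi_a+\xi_b+\xi_a\xi_b$, and the conditions on $G$ and $L$ give $W(\xi_{ab})=W(\xi_a)+W(\xi_b)$. Further, $\xi_{a+b}$ is a convex combination of $\xi_a$ and $\xi_b$, and $W$ is concave. Since $\kappa\log\varphi_0$ is monotone, $\lambda$ is a valuation. As $\xi_{n+x}=(x-\varphi_0(x))/(n+\varphi_0(x))$, we have $W(\xi_{n+x})\to0$.

Finally, the zero valuation is conical. If $\lambda(s)>0$, then $ns+x=s(n+x/s)\in V$ for large $n$, so $x\in V-V$.
\end{proof}

We now prove the converse. Fix a conical valuation $\lambda\ne0$ and put $V_0=V\cup\{0\}$. For $x\in K$ let
$$N(x)=\inf\set{\|a+b\|}{x=a-b,\ a,b\in V_0}.$$
This is a submultiplicative norm on $K$ with $N(x)\ge\|x\|$ and $N(1)=1$.

\begin{lemma}\label{dichotomy}
Either $\lambda$ is of the first kind, or
\begin{equation}\label{spectral}
\lim_{n\to\infty}N(x^n)^{1/n}=\|x\|\quad\text{for all }x\in K.
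\end{equation}
\end{lemma}
\begin{proof}
Let $|\cdot|_v\le N$ be an absolute value. Then $|a|_v\le\|a\|$ for $a\in V$. So the functions $\log a-\log|a|_v$, $a\in V$, form an additive monoid in $C(X)$ that contains no strictly negative function. By rational approximation of coefficients, the convex cone they generate contains none either. The separation theorem gives a probability measure $\mu$ such that the character $\int\log a\,d\mu-\log|a|_v$ is non-negative on $V$. By Lemma \ref{basic}(i), it is a non-negative multiple of $\lambda$.

If this multiple is non-zero for some $v$, then $\lambda$ is of the first kind. Otherwise every such $v$ satisfies $|a|_v\le\|a\|$ for all $a\in\Gamma$. Taking $a=x^2$ we get $|x|_v\le\|x\|$ for all $x\in K$, and \eqref{spectral} follows from Theorem \ref{tools}(iii).
\end{proof}

In the next four lemmas we assume \eqref{spectral}. The first one says that $\lambda(1-z)$ is small compared with $-\lambda(z)$ when $z$ is uniformly small.

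\begin{lemma}\label{small}
Let $r\in\N$ and $y,z\in\Gamma$ satisfy $y+z=1$, $\|z\|<6^{-r}$ and $\lambda(y)>0$. Then $(r-1)\lambda(y)+\lambda(z)\le0$.
\end{lemma}
\begin{proof}
Suppose that $\delta=(r-1)\lambda(y)+\lambda(z)>0$. Since $\lambda(1)=0$, we have $\lambda(z)\le0$. For $n\in\N$ write $1=(y+z)^{rn}=Y+Z$, where $Y$ is the sum of the terms $\binom{rn}jz^jy^{rn-j}$ with $j<n$. Then $\lambda(Y)\ge n\delta$. Substituting $y=1-z$ in the remaining terms, we get
$$Z=\sum_{i=n}^{rn}k_iz^i\quad\text{with integers }k_i,\quad\sum_i|k_i|\le3^{rn}.$$

Write $x\preceq x'$ if $x'-x\in V_0$, and fix $e\in\Gamma$ with $\lambda(e)>0$. Since $N(z^d/e)\le N(1/e)N(z^d)$, condition \eqref{spectral} gives $d\in\N$ and a decomposition
$$z^d=a_0-b_0,\qquad a_0,b_0\in eV_0,\qquad\|h\|<6^{-rd},\quad\text{where }h=a_0+b_0.$$
Write each of $1,z,\dots,z^{d-1}$ as a difference of two elements of $V_0$, and let $g\in V$ be the sum of all these $2d$ elements.

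Now take $n=md$. For $n\le i\le rn$ we have $i=qd+i'$ with $m\le q\le rm$ and $0\le i'<d$. Multiplying out $(a_0-b_0)^qz^{i'}$, we express $z^i$ as a difference of two elements of $e^mV_0$ whose sum is $\preceq gh^q\preceq gh^m(1+h)^{rm}$. Consequently,
$$Z=a-b,\qquad a,b\in e^mV_0,\qquad a+b\preceq gc^m,\quad\text{where }c=3^{rd}h(1+h)^r\in V.$$
Here $\|c\|<3^{rd}6^{-rd}2^r\le1$, and neither $c$ nor $g$ depends on $m$.

Choose $m_0$ with $\|gc^{m_0}\|<1$ and apply Lemma \ref{basic}(ii) to $gc^{m_0}$ and $c$. It shows that $\lambda(1-gc^m)$ is bounded below for $m\ge m_0$. Since $gc^m-b\in V_0$, we have $1-b\in\Gamma$, and $\lambda(1-b)$ is bounded below as well. From $Y+a=1+b$ we obtain
$$1=(1-b)Y+(1-b)a+b^2.$$
For large $m$ every non-zero summand on the right has a positive value. This contradicts $\lambda(1)=0$.
\end{proof}

\begin{lemma}\label{point}
There is $\varphi_0\in X$ such that the function $a\mapsto\varphi_0(a)\lambda(a)$ is superadditive on $\Gamma$.
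\end{lemma}
\begin{proof}
After division by $a+b$, the claim is that $\varphi_0(a)\lambda(a)+\varphi_0(b)\lambda(b)\le0$ whenever $a,b\in\Gamma$ and $a+b=1$. Suppose that it fails at every point. By compactness there are $\delta>0$ and pairs $a_j,b_j\in\Gamma$, $1\le j\le k$, with $a_j+b_j=1$, such that the non-empty sets
$$U_j=\set{\varphi\in X}{\varphi(a_j)\lambda(a_j)+\varphi(b_j)\lambda(b_j)>2\delta}$$
cover $X$. Let $C$ bound all $|\lambda(a_j)|$ and $|\lambda(b_j)|$. Fix an integer $M\ge1+2C/\delta$, and for $n\in\N$ put $n_j=M^jn$.

Write $1=(a_j+b_j)^{n_j}=Y_j+Z_j$, where $Y_j$ is the sum of the terms $\binom{n_j}ia_j^ib_j^{n_j-i}$ with $i\lambda(a_j)+(n_j-i)\lambda(b_j)\ge\delta n_j$. One of $\lambda(a_j),\lambda(b_j)$ exceeds $2\delta$ and the other is at most $0$. So both sums are non-empty, and
$$\lambda(Y_j)\ge\delta n_j,\qquad\lambda(Z_j)\ge-Cn_j.$$
For $\varphi\in U_j$, the number $\varphi(Z_j)$ is the probability that the average of $n_j$ independent random variables, each bounded by $C$ and of mean greater than $2\delta$, is less than $\delta$. By Chebyshev's inequality, $\varphi(Z_j)\le C^2/(\delta^2n)$.

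Put $z=Z_1\cdots Z_k$ and $y=1-z=\sum_jY_jZ_1\cdots Z_{j-1}$. As $\|Z_j\|<1$, we have $\|z\|\le C^2/(\delta^2n)$. By the choice of $M$,
$$\lambda(y)\ge\min_j\ nM^j\Big(\delta-\frac C{M-1}\Big)\ge\frac{\delta n}2,\qquad\lambda(z)\ge-C'n,$$
where $C'=C\sum_jM^j$. Choose $r$ with $(r-1)\delta/2>C'$, and then $n$ so large that $\|z\|<6^{-r}$. This contradicts Lemma \ref{small}.
\end{proof}

We fix such a point $\varphi_0$.

\begin{lemma}\label{linear}
There are $\kappa\ge0$ and a linear map $L:A\to\R$ with $L(1)=0$ such that the character $w=\lambda-\kappa\log\varphi_0$ satisfies
\begin{equation}\label{support}
\varphi_0(a)w(a)\le L(a)\quad\text{for all }a\in\Gamma,
\end{equation}
and $L(\xi^2)\ge0$ for all $\xi\in\m$.
\end{lemma}
\begin{proof}
By Lemma \ref{point}, the sequence $n\lambda(n)$ is non-decreasing. For integers $p,q\ge2$ choose $i,j\to\infty$ such that $p^i\ge q^j$ and $p^i/q^j\to1$. Then $ip^i\lambda(p)\ge jq^j\lambda(q)$ gives $\lambda(p)/\log p\ge\lambda(q)/\log q$. By symmetry, $\lambda=\kappa\log$ on $\Q^+$ for some $\kappa\ge0$. So $w$ vanishes on $\Q^+$.

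We claim that $\Psi(a)=\varphi_0(a)w(a)$ is superadditive too. Let $a+b=1$, and let $\pi_i$ be the value of $\binom nia^ib^{n-i}$ at $\varphi_0$. Lemma \ref{point}, applied to the expansion of $(a+b)^n$, gives
$$0\ge\sum_i\pi_i\big(iw(a)+(n-i)w(b)+\kappa\log\pi_i\big)\ge n\big(\Psi(a)+\Psi(b)\big)-\kappa\log(n+1).$$
Thus $\Psi(a)+\Psi(b)\le0$, and the claim follows by dividing a general pair by its sum.

Being also $\Q^+$-homogeneous, $\Psi$ is concave along rational segments, and $\Psi(1)=0$. Hence, for $x\in K$ and rational $t\downarrow0$, the finite limit
$$L(x)=\lim\Psi(1+tx)/t=\lim w(1+tx)/t$$
exists. The map $L$ is superadditive and $\Q^+$-homogeneous, $L(1)=0$, and $\Psi(a)\le L(a-1)$ for $a\in\Gamma$. Further,
\begin{equation}\label{square}
w(1+tx)+w(1-tx)=w(1-t^2x^2)=t^2L(-x^2)+o(t^2).
\end{equation}
So $L(-x)=-L(x)$, and $L$ is $\Q$-linear. We extend it $\R$-linearly to $A$. This proves \eqref{support}.

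Put $s=\varphi_0(x)$. Concavity and \eqref{square} give
$$0\ge(1+ts)w(1+tx)+(1-ts)w(1-tx)=-t^2L(x^2)+2t^2sL(x)+o(t^2).$$
Therefore the quadratic form $x\mapsto L\big((x-\varphi_0(x))^2\big)$ on $A$ is non-negative on $K$. By rational approximation in finite-dimensional subspaces, it is non-negative on $A$.
\end{proof}

\begin{lemma}\label{measure}
For every $\xi\in\m$ there is a finite measure $\sigma_\xi$ on $X$ such that $L(\xi^2z)=\int z\,d\sigma_\xi$ for all $z\in A$.
\end{lemma}
\begin{proof}
Let $y,z\in\Gamma$ and $\|y\|<1$. We have
$$L\Big(\frac z{1-y}\Big)=\sum_{k<n}L(zy^k)+L\Big(\frac{zy^n}{1-y}\Big).$$
By \eqref{support}, the $k$-th term is at least $\varphi_0(z)\varphi_0(y)^k(w(z)+kw(y))$, and these numbers are absolutely summable. For the same reason the last term is bounded below independently of $n$. Hence the sequence $L(zy^k)$ is bounded. By linearity this holds for all $z\in A$.

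The functional $f(z)=L(\xi^2z)$ is non-negative on squares, by Lemma \ref{linear}. Repeated use of the Cauchy--Schwarz inequality gives
$$|f(y)|\le f(1)^{1-2^{-n}}f(y^{2^n})^{2^{-n}}.$$
Since $f(y^k)$ is bounded, $|f(y)|\le f(1)$. The same inequality for $1-y$ shows that $f(y)\ge0$. Thus $f$ is non-negative on $\Gamma$, and so $|f(x)|\le f(1)\|x\|$ for $x\in K$. It follows that $f|_K$ extends to a positive functional on $C(X)$. The Riesz theorem gives the formula for $z\in K$, and linearity gives it for $z\in A$.
\end{proof}

\begin{theorem}\label{classification}
A map $\lambda:\Gamma\to\R$ is a conical valuation if and only if it is elementary.
\end{theorem}
\begin{proof}
One implication is Lemma \ref{are-valuations}, and the zero map is of the second kind. By Lemma \ref{dichotomy}, it remains to show that $\lambda\neq0$ is of the second kind when \eqref{spectral} holds. We keep the notation of the previous lemmas.

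For $\xi,\eta\in\m$ we have $\eta^2\sigma_\xi=\xi^2\sigma_\eta$, because both measures represent $z\mapsto L(\xi^2\eta^2z)$. The open sets $\{\xi\ne0\}$ cover $X\setminus\{\varphi_0\}$. So the measures $\xi^{-2}\sigma_\xi$ glue to a measure $\nu$ on $X\setminus\{\varphi_0\}$, and $\sigma_\xi=\xi^2\nu$ there. Put
$$G(\xi,\eta)=L(\xi\eta)-\int\xi\eta\,d\nu.$$
Then $G(\xi,\xi)=\sigma_\xi(\{\varphi_0\})\ge0$. As $\sigma_{\xi\eta}=\eta^2\sigma_\xi$, we get $G(\xi\eta,\xi\eta)=0$, and hence $G(\m^2,\m)=0$. Thus $L|_\m$, $G$ and $\nu$ satisfy the conditions of Definition \ref{elementary}. We have to show that the characters $w(a)$ and $W(\xi_a)$ coincide.

For $b\in\Gamma$ put $R(b)=L\big(\xi_b^2/(1+\xi_b)\big)=L(\xi_b)+L(\xi_{1/b})$. Inequality \eqref{support}, for $b$ and for $1/b$, gives $0\le L(\xi_b)-w(b)\le R(b)$. By Lemma \ref{measure},
$$R(b)=G(\xi_b,\xi_b)+\int\frac{\xi_b^2}{1+\xi_b}\,d\nu,$$
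so that also $0\le L(\xi_b)-W(\xi_b)\le R(b)$. Hence $|w(b)-W(\xi_b)|\le R(b)$.

Now let $a\in\Gamma$, $\xi=\xi_a$ and $n\in\N$. Put $c_i=(n-i)+ia$ for $0\le i\le n$, so that $a=\prod_{i<n}c_{i+1}/c_i$. We have $\xi_{c_i}=\tau_i\xi$, where $\tau_i=i\varphi_0(a)/\varphi_0(c_i)\in[0,1]$ and $\tau_{i+1}-\tau_i=O(1/n)$. Therefore
$$R(c_{i+1}/c_i)=(\tau_{i+1}-\tau_i)^2\int\frac{d\sigma_\xi}{(1+\tau_i\xi)(1+\tau_{i+1}\xi)}=O(1/n^2),$$
uniformly in $i$. Summing over $i$ and letting $n\to\infty$, we obtain $w(a)=W(\xi_a)$.
\end{proof}

\section{Root-closed congruence-simple subsemirings of $\R^+$ are given by elementary valuations}

We can now put the two previous sections together. A congruence-simple semiring $S\sub\R^+$ is called \emph{root-closed} if $S=\sqrt S$.

\begin{definition}
A triple $(K,X,\Sigma)$ is \emph{admissible} if
\begin{itemize}
\item $K$ is a subfield of $\R$;
\item $X$ is a compact set of embeddings $K\to\R$ that contains the inclusion $\iota$;
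\item $\Sigma$ is a compact, possibly empty, set of elementary valuations on $\Gamma$;
\item some $c\in\Gamma$ with $\|c\|<1$ satisfies $\lambda(c)>0$ for all $\lambda\in\Sigma$.
\end{itemize}
For such a triple we put $T(K,X,\Sigma)=\set{a\in\Gamma}{\lambda(a)>0\text{ for all }\lambda\in\Sigma}$.
\end{definition}

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every congruence-simple subsemiring $S$ of $\R^+$ there is an admissible triple such that $\sqrt S=T(K,X,\Sigma)$.
\item[(ii)] For every admissible triple, $T(K,X,\Sigma)$ is a root-closed congruence-simple subsemiring of $\R^+$.
\item[(iii)] Two admissible triples give the same semiring if and only if they have the same $K$ and $X$ and their sets of valuations generate the same closed convex cone of characters.
\end{enumerate}
In particular, the root-closed congruence-simple subsemirings of $\R^+$ are exactly the semirings $T(K,X,\Sigma)$.
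\end{theorem}
\begin{proof}
(i) Take $K$, $X$ and $\Sigma=\Sigma(S)$ from Section \ref{krull}. The members of $\Sigma$ are elementary by Theorem \ref{classification}, and the triple is admissible by Lemma \ref{unit}. Now use Theorem \ref{closure}.

(ii) Clearly, $T=T(K,X,\Sigma)$ is a semiring containing $c$. We verify the conditions of Proposition \ref{criterion}.

Let $s\in T$ and $x\in K$. For large $n$ we have $ns+x\in\Gamma$, and the open sets $\set{\lambda\in\Sigma}{\lambda(ns+x)>0}$ increase with $n$. They cover $\Sigma$ by Lemma \ref{are-valuations}. Hence $ns+x\in T$ for some $n$. This gives (S1), and also $T-T=K$, which is (S2).

Let $a,b\in T$. Replacing $c$ by its power, we may assume that $\|2c\|<1$. By compactness of $\Sigma$, there is $k\in\N$ such that $g=c^kb/a$ lies in $T$ and $\|g\|<1$. By Lemma \ref{basic}(ii) and compactness, there is $C\ge0$ with $\lambda(1-g(2c)^m)\ge-C$ for all $m\in\N$ and $\lambda\in\Sigma$. Lemma \ref{basic}(iii) with $M=2^m$ gives $\lambda(1-gc^m)\ge-C/2^m$. So $a-bc^{k+m}=a(1-gc^m)\in T$ for large $m$, which is (S3).

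Finally, if $a^n,a^{n+1}\in T$, then $a\in\Gamma$ and $\lambda(a)>0$ for all $\lambda\in\Sigma$. So $T$ is root-closed.

(iii) We have $K=T-T$. Since $c^n\gamma\in T$ for $\gamma\in\Gamma$ and large $n$, we have $\Gamma=TT^{-1}$. So $X$ is the set of embeddings positive on $T$.

Let $\Delta$ be the closed convex hull of $\set{\lambda/\lambda(c)}{\lambda\in\Sigma}$. It is compact, and $T$ is the set where all its members are positive. It is therefore enough to show that $\Delta=\Lambda(T)$, where $u=c$. The inclusion $\Delta\sub\Lambda(T)$ is clear, and both sets are empty if $\Sigma$ is. Suppose that $\lambda_0\in\Lambda(T)\setminus\Delta$. Some finite linear combination of evaluations separates $\lambda_0$ strictly from $\Delta$. After adding a multiple of the evaluation at $c$, it is negative at $\lambda_0$ and positive on $\Delta$. By compactness we can take its coefficients rational, and then integral. It then becomes the evaluation at some $a\in T$ with $\lambda_0(a)<0$, a contradiction.
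\end{proof}

To describe the maximal semirings, we rewrite the second kind for $X=\{\iota\}$. Here $\nu=0$, and $\m\cong(K/\Q)\otimes_\Q\R$ is spanned by the elements $x-\iota(x)$, $x\in K$. Evaluating $L$ and $G$ at these elements, we see that they amount to maps $D:K\to\R$ and $G:K\times K\to\R$ with the following properties:
\begin{itemize}
\item $G$ is symmetric, it is a derivation in each variable, and all matrices $(G(x_i,x_j))_{i,j}$ are positive semidefinite;
\item $D$ is additive and $D(xy)=xD(y)+yD(x)+G(x,y)$.
\end{itemize}
We call $(D,G)$ a \emph{diffusion} on $K$. The diffusions with $G=0$ are just the derivations.

\begin{corollary}\label{maximal}
Let $K$ be a subfield of $\R$ and $K^+=K\cap\R^+$. Every congruence-simple semiring $S\subsetneq K^+$ with $S-S=K$ is contained in a maximal semiring with these properties. The maximal ones are exactly the sets of all $a\in K^+$ satisfying one inequality of one of the following forms:
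\begin{enumerate}
\item[(i)] $\varphi(a)>0$, where $\varphi\ne\iota$ is a real embedding of $K$;
\item[(ii)] $|a|_v<a$, where $v$ is a non-trivial absolute value that is not a power of the ordinary one;
\item[(iii)] $\displaystyle\kappa\log a+\frac{D(a)}a-\frac{G(a,a)}{2a^2}>0$, where $\kappa\ge0$ and $(D,G)$ is a non-zero diffusion.
\end{enumerate}
\end{corollary}
\begin{proof}
The sets in (i) are the parasemifields $T(K,\{\iota,\varphi\},\emptyset)$. The sets in (ii) and (iii) are $\{\lambda>0\}$, where $\lambda$ is an elementary valuation on $K^+$ that is not a non-negative multiple of $\log$. (In (iii), $\lambda-\kappa\log$ vanishes on $\Q^+$ and has the derivative $D\neq0$ at $1$.) By Lemma \ref{basic}(i), these are precisely the elementary valuations that are positive at some $c<1$. So all the listed sets are congruence-simple, by Theorem \ref{main}(ii).

Let $S$ be as in the statement. If some $\varphi\ne\iota$ is positive on $S$, then $S$ lies in a set of type (i). Otherwise $\Gamma=K^+$. Then $1\notin S$ by Lemma \ref{unit}(iii), so $\Sigma(S)\ne\emptyset$ by Theorem \ref{closure}. Hence $S$ lies in a set of type (ii) or (iii).

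It remains to see that there are no proper inclusions among the listed sets. Those of type (i) are pairwise incomparable and contain $1$, while the others do not contain $1$. No $\varphi\ne\iota$ is positive on a set of type (ii) or (iii), by the proof of Theorem \ref{main}(iii). An inclusion between two sets of type (ii) or (iii) is an equality, by Lemma \ref{basic}(i).
\end{proof}

For $K=\Q$ this is the result of \cite{KK1}. In that case Theorem \ref{main} takes a particularly short form.

\begin{corollary}\label{rationals}
The root-closed congruence-simple subsemirings of $\Q^+$ are exactly the sets
$$\set{a\in\Q^+}{a>|a|_p^{s_p}\text{ and }a>|a|_p^{t_p}\text{ for all }p\in P},$$
where $P$ is a finite set of primes and $0<s_p\le t_p$ are real numbers.
\end{corollary}
\begin{proof}
Let $S$ be such a semiring and take $c\in S$ with $c<1$. Here $\m=0$. So, up to a positive factor, every elementary valuation that is positive at $c$ has the form $\lambda_{p,s}(a)=\log a-s\log|a|_p$, where $s>0$ and $p$ divides the numerator of $c$. For a fixed $p$, the numbers $s$ with $\lambda_{p,s}\ge0$ on $S$ form a closed interval or the empty set. This interval is bounded away from $0$ because $c\in S$. It is bounded above because $S-S=\Q$ forces $|a|_p>1$ for some $a\in S$. Theorem \ref{closure} now gives the stated form.

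Con\-verse\-ly, the displayed set contains $M/(M+1)$ when $M$ is a high power of $\prod_{p\in P}p$. So Theorem \ref{main}(ii) applies.
\end{proof}

Following \cite{K}, an element $a\in S$ is \emph{almost-divisible} if there is $k\in\N$ such that $ka\in pS$ for infinitely many primes $p$.

\begin{corollary}\label{divisible}
Let $S\sub\R^+$ be congruence-simple. If $S$ has an almost-divisible element, then the additive semigroup of $\sqrt S$ is divisible.
\end{corollary}
\begin{proof}
Every $\lambda\in\Sigma(S)$ satisfies $\lambda(p)<\lambda(ka)$ for infinitely many primes $p$. For the first kind this forces $|\cdot|_v=|\psi(\cdot)|$ with a complex embedding $\psi$. For the second kind it forces $\kappa=0$. In both cases $\lambda$ vanishes on $\Q^+$, so $\Q^+\sqrt S=\sqrt S$ by Theorem \ref{closure}.
\end{proof}

\begin{remark}\label{fibre}
Valuations cannot distinguish $S$ from $\sqrt S$. For a prime $p$ and real $C\ge1$, the semirings $\set{a\in\Q^+}{a>C|a|_p}$ satisfy (S1)--(S3). They are pairwise distinct, and all of them have the root closure $\set{a\in\Q^+}{a>|a|_p}$. Theorem \ref{main} does not describe this finer structure.
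\end{remark}

Together with \cite{BHJK}, Theorem \ref{main} thus classifies the commutative congruence-simple semirings, with those of Problem \ref{problem} determined up to root closure.

\end{document}
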